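\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Juntas and Optimal Thresholds Without Symmetry]{Juntas and Optimal Thresholds for Monotone Non-Boolean Functions Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose a probability measure $\mu$ uniformly from the simplex $\Delta[q]$, and then choose $x\sim\mu^{\otimes n}$. We prove that every monotone function $f\colon[q]^n\to[q]$ agrees, with probability $1-\varepsilon$, with a monotone function of $\exp(O(1/\varepsilon))$ coordinates. No symmetry or influence bound is assumed. We also prove that the measures at which $f$ is undecided have volume $O(1/\log(1/\tau))$, where $\tau$ is the largest Shapley--Shubik power of a coordinate, and that small power is necessary for a sharp threshold. Both upper bounds are tight. This contains the $O(1/\log n)$ bound of Lepsveridze and Lin for symmetric functions and extends Kalai's criterion for sharp thresholds to any number of alternatives. As an application, we prove a quantitative Gibbard--Satterthwaite theorem for the impartial anonymous culture with optimal dependence on the number of voters.
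\end{abstract}

\maketitle

\section{Introduction}

A monotone Boolean function of $n$ variables with a transitive symmetry group has a threshold window of width $O(1/\log n)$, by a theorem of Friedgut and Kalai \cite{FK}. Kalai and Mossel \cite{KM} studied the same phenomenon over a larger alphabet, where the bias is replaced by a point of a simplex. Lepsveridze and Lin \cite{LL} recently obtained the optimal bound there: a symmetric monotone function is undecided on a set of measures of volume $O(1/\log n)$.

In the language of voting, these theorems say that the outcome of a symmetric monotone rule is essentially determined by the distribution of opinions. Symmetry is only a sufficient condition for this, and two questions remain. Which monotone rules have sharp thresholds? And what else can the outcome of a monotone rule depend on?

We answer both questions, with optimal rates. Apart from the distribution of opinions, the outcome essentially depends only on a bounded committee of powerful voters, and one committee serves for nearly the whole simplex. The threshold is sharp precisely when no voter is powerful.

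\subsection{Notation}

Let $A=[q]=\{0,\dots,q-1\}$, with $q\ge2$, be the set of ballots, let $B$ be a finite set of outcomes, and let $V=\{1,\dots,n\}$ be the set of voters. For $x\in A^n$, we write $x_K$ for the restriction of $x$ to $K\subseteq V$, and $x^{k\to u}$ for the result of replacing $x_k$ by $u$. For $f\colon A^n\to B$ and $b\in B$, put $f_b=\II[f=b]$. We call $f$ \emph{symmetric} if it is invariant under a transitive group of permutations of $V$.

Let $\gamma$ be the uniform probability measure on the simplex $\Delta[A]$. We write $\PP_\mu$ and $\EE_\mu$ when $x\sim\mu^{\otimes n}$. The symbols $\PP$ and $\EE$ without a subscript refer to choosing $\mu\sim\gamma$ and then $x\sim\mu^{\otimes n}$. In social choice this law is called the \emph{impartial anonymous culture} \cite{GF}. It makes all vectors of vote counts equally likely.

Logarithms are natural. The letters $C,c$ denote positive constants that depend only on $|A|$ and $|B|$ and may change from line to line.

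\begin{definition}
Voter $k$ is \emph{pivotal} for $f$ at $x$ if $u\mapsto f(x^{k\to u})$ is not constant. Set
\[
I_k(f;\mu)=\PP_\mu[k\text{ is pivotal}],\qquad I(f;\mu)=\sum_{k}I_k(f;\mu).
\]
The \emph{power} of voter $k$ and the \emph{total power} are
\[
\phi_k=\int I_k(f;\mu)\,d\gamma(\mu),\qquad \Phi=\sum_k\phi_k.
\]
\end{definition}

For a monotone Boolean function, $\phi_k$ is the Shapley--Shubik index, by Owen's formula \cite{Owen}.

\begin{definition}[Kalai and Mossel \cite{KM}]
A function $f\colon A^n\to A$ is \emph{monotone} if $f(x)=a$ implies $f(x^{k\to a})=a$ for all $x$, $k$, and $a$.
\end{definition}

Our results hold under a weaker condition, which also allows $B\neq A$.

\begin{definition}
A \emph{monotone move} of $f\colon A^n\to B$ is a triple $(u,v,W)$, with distinct $u,v\in A$ and $W\subseteq B$, such that $f(x^{k\to u})\in W$ implies $f(x^{k\to v})\in W$ for all $x$ and $k$. We call $f$ \emph{locally monotone} if, whenever $k$ is pivotal at $x$, some monotone move has $f(x^{k\to u})\notin W$ and $f(x^{k\to v})\in W$.
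\end{definition}

The following functions are locally monotone.
\begin{enumerate}
\item Monotone functions $A^n\to A$. Use the moves $(u,a,\{a\})$.
\item Order-preserving functions $A^n\to B$, where $A$ is a connected poset and $B$ is any poset. Use the moves with $u<v$ and $W$ an up-set.
\item Rules on rankings of three candidates under which raising the winner on a ballot keeps it the winner. If $v$ comes from $u$ by moving $b$ up one place, past $b'$, use $W=\{b\}$ and $W=B\setminus\{b'\}$.
\end{enumerate}

\begin{definition}
Let $K\subseteq V$, and let $\pi\colon V\to K\sqcup A$ fix every element of $K$. For $z\in A^K$, let $z\circ\pi\in A^n$ have $i$th entry $z_{\pi(i)}$ if $\pi(i)\in K$, and $\pi(i)$ if $\pi(i)\in A$. The function $f_\pi(z)=f(z\circ\pi)$ is a \emph{minor} of $f$ on $K$.
\end{definition}

Thus each voter outside $K$ either copies a member of $K$ or casts a fixed ballot. A minor of a monotone function is monotone.

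\subsection{Main Results}

\begin{theorem}\label{thm:junta}
Let $f\colon A^n\to B$ be locally monotone, and let $0<\varepsilon<1$. There are a set $K\subseteq V$ with $|K|\le e^{C/\varepsilon}$ and a minor $g$ of $f$ on $K$ such that
\[
\PP[f(x)\ne g(x_K)]\le\varepsilon.
\]
For an arbitrary $f\colon A^n\to B$, the same holds with $|K|\le e^{C(1+\Phi)/\varepsilon}$.
\end{theorem}

At a fixed measure the first statement is false, as majority and tribes show.

To measure the failure of a sharp threshold, define the \emph{indecision} of $f$ by
\[
U(f)=\int\Big(1-\max_{b\in B}\PP_\mu[f=b]\Big)\,d\gamma(\mu).
\]

\begin{theorem}\label{thm:threshold}
Let $f\colon A^n\to B$ be locally monotone and nonconstant, and let $\tau=\max_k\phi_k$. Then
\begin{equation}\label{eq:U}
\frac{\tau^2}{4q^2}\le U(f)\le\frac{C}{\log(2/\tau)}.
\end{equation}
If $f\colon A^n\to A$ is monotone, then also
\begin{equation}\label{eq:volume}
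\gamma(\{\mu\mid \varepsilon\le\PP_\mu[f=a]\le1-\varepsilon\})\le\frac{C\log(1/\varepsilon)}{\log(2/\tau)}
\end{equation}
for every $a\in A$ and $0<\varepsilon<1/2$.
\end{theorem}

Hence a sequence of locally monotone functions has a sharp threshold, meaning $U\to0$, if and only if $\tau\to0$. We will see that $\Phi\le C$. A symmetric function therefore has $\tau\le C/n$, and \eqref{eq:volume} recovers the rate of \cite{LL}.

Theorem \ref{thm:threshold} also identifies the rules that obey Condorcet's Jury Theorem in this model. Suppose that $f\colon A^n\to A$ is monotone and commutes with permutations of $A$. We argue as in \cite{KM}. If $\mu(a)\ge\mu(b)$, then exchanging these two masses can only help $b$, so $\PP_\mu[f=b]\le\PP_\mu[f=a]$. Thus $U(f)$ is the probability that $f$ fails to elect the most popular alternative, and it is small exactly when all powers are small.

For the last result, let $|B|\ge3$ and let $A$ be the set of rankings of $B$. Voter $k$ \emph{can manipulate} at $x$ if the ranking $x_k$ strictly prefers $f(x^{k\to v})$ to $f(x)$ for some $v$. A rule is \emph{strategyproof} if this never happens. No monotonicity is assumed here.

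\begin{theorem}\label{thm:GS}
Let $0<\varepsilon<1$, and suppose that $f\colon A^n\to B$ satisfies $\PP[f\ne g]\ge\varepsilon$ for every strategyproof $g\colon A^n\to B$. Then
\[
M(f):=\sum_{k}\PP[k\text{ can manipulate at }x]\ge\exp\big(-e^{C/\varepsilon}\big).
\]
In particular, some voter can manipulate with probability at least $\exp(-e^{C/\varepsilon})/n$.
\end{theorem}

The order $1/n$ is optimal. We do not claim that the dependence on $\varepsilon$ in Theorem \ref{thm:GS} is optimal, and we do not optimize the dependence of any constant on $|A|$ and $|B|$.

\section{Previous Sharp Threshold Results}

\subsection{Symmetric Functions}

For symmetric monotone functions, Kalai and Mossel \cite{KM} bounded the volume in \eqref{eq:volume} by $O(\log\log n/\log n)$. The correct order is given by the following theorem, of which we use only the second assertion.

\begin{theorem}[Lepsveridze and Lin \cite{LL}]\label{thm:LL}
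If $f\colon A^n\to A$ is symmetric and monotone, then the volume in \eqref{eq:volume} is at most $C\log((1-\varepsilon)/\varepsilon)/\log n$. For every large $r$ and $n=r\lfloor((q+1)/2)^r\rfloor$, there is a symmetric monotone $f$ for which this volume, with $\varepsilon=1/4$ and any $a$, is at least $c/\log n$.
\end{theorem}

Larger symmetry groups can force narrower windows. For example, the Friedgut--Kalai conjecture on graph properties was recently proved in \cite{OpenAI}.

\subsection{Kalai's Criterion for $|A|=2$}

Kalai \cite{Kalai} proved that a sequence of monotone rules that treat two alternatives equally has a sharp threshold if and only if its largest Shapley--Shubik index tends to zero. The idea that this index is the right substitute for symmetry is his. Games with a few major players and a continuum of minor ones go back to Milnor and Shapley \cite{MS}. Proposition \ref{prop:committee} shows that every locally monotone rule is approximately of this kind.

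\subsection{Junta Theorems}

Friedgut \cite{Friedgut} proved that a Boolean function of total influence $I$ on the unbiased cube is $\varepsilon$-close to a function of $e^{O(I/\varepsilon)}$ variables. With the Russo--Margulis formula, this makes a monotone function close to a junta at some bias near any given one. This observation was used by Dinur and Safra \cite{DS} and developed in \cite{DF,Lifshitz}. At small bias, juntas must be replaced by narrow formulas \cite{LM,FM}.

The approximations in these results are tied to one bias or to a short interval of biases. We need a single set of coordinates for a continuum of measures, which become mutually singular as $n\to\infty$.

Our work at a fixed measure follows Friedgut's proof. It uses the following case of the hypercontractive inequality; see \cite[Chapter 9]{OD}.

\begin{theorem}[Bonami]\label{thm:hyper}
For $F\colon\{0,1\}^N\to\mathbb R$ under the uniform measure,
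\[
\sum_S3^{-|S|}\widehat F(S)^2\le\|F\|_{4/3}^2.
\]
\end{theorem}

\subsection{Manipulation}

Gibbard \cite{Gibbard} and Satterthwaite \cite{Satterthwaite} proved that a strategyproof rule depends on one voter or takes at most two values. Theorem \ref{thm:GS} therefore applies to every rule that is far from both of these classes. For independent uniform rankings, quantitative versions were proved by Friedgut, Kalai, Keller, and Nisan \cite{FKKN}, by Isaksson, Kindler, and Mossel \cite{IKM}, and in full generality by Mossel and R\'acz \cite{MR}. Their lower bounds are inverse polynomial in $n$. They concern the center of the simplex, and they give no corresponding bound under $\PP$ that is uniform over the rules in Theorem \ref{thm:GS}, since such a rule may be constant near the center.

\section{Proof of Theorem \ref{thm:junta}}

The proof has five steps. First, local monotonicity bounds the total power. Second, the derivatives in $\mu$ of all the individual influences are dominated by the total influence. It follows that outside a small set of measures, all voters of small power have small influence simultaneously. This step replaces symmetry. Third, hypercontractivity shows that the outcome is nearly a function of $\mu$ and the ballots of the powerful voters. Fourth, we replace $\mu$ by the result of a bounded poll. Finally, we turn the resulting junta into a minor of $f$.

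Throughout, $f\colon A^n\to B$ is arbitrary unless stated otherwise. Put
\[
\alpha(\mu)=\min_a\mu(a),\qquad\Delta_s=\{\mu\mid\alpha(\mu)\ge s\}.
\]
Each $\mu(a)$ has density at most $q-1$ under $\gamma$, so
\begin{equation}\label{eq:boundary}
\gamma(\Delta[A]\setminus\Delta_s)\le q^2s.
\end{equation}

\subsection{The Total Power Is Bounded}

Let $\partial_{u,v}$ denote differentiation in $\mu$ in the direction $\delta_v-\delta_u$. For $F\colon A^n\to\mathbb R$, the product rule gives the Russo--Margulis formula
\begin{equation}\label{eq:russo}
\partial_{u,v}\EE_\mu[F]=\sum_k\EE_\mu\big[F(x^{k\to v})-F(x^{k\to u})\big].
\end{equation}
In particular, if $F$ takes values in $\{0,1\}$, then
\begin{equation}\label{eq:russo2}
|\partial_{u,v}\EE_\mu[F]|\le I(F;\mu).
\end{equation}

\begin{lemma}\label{lem:integrate}
Let $D\subseteq\Delta[A]$ be convex, and let $\psi$ be a Lipschitz function on $\Delta[A]$ with values in an interval of length $\ell$. Then $\int_D\partial_{u,v}\psi\,d\gamma\le(q-1)\ell$.
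\end{lemma}

\begin{proof}
In the coordinates $(\mu(a))_{a\ne u}$, the measure $\gamma$ has density $(q-1)!$, and $\partial_{u,v}$ is the partial derivative in $\mu(v)$. The integral over $\mu(v)$ runs over an interval and is at most $\ell$. The remaining coordinates range over a set of volume at most $1/(q-2)!$.
\end{proof}

\begin{lemma}\label{lem:power}
If $f$ is locally monotone, then $\Phi\le C$.
\end{lemma}

\begin{proof}
For a monotone move $(u,v,W)$, the difference $\II[f(x^{k\to v})\in W]-\II[f(x^{k\to u})\in W]$ is nonnegative. If $k$ is pivotal, it equals $1$ for at least one move. By \eqref{eq:russo},
\[
I(f;\mu)\le\sum_{(u,v,W)}\partial_{u,v}\PP_\mu[f\in W],
\]
where the sum is over the monotone moves. There are at most $q^22^{|B|}$ of them. Now apply Lemma \ref{lem:integrate}.
\end{proof}

\subsection{Weak Voters Have Small Influence Simultaneously}

Identify $\mu$ with $(\mu(1),\dots,\mu(q-1))$, so that the partial derivatives are the operators $\partial_{0,a}$. For $0<h\le s$, let $\mathcal Q(s,h)$ be the set of cubes of the grid $h\mathbb Z^{q-1}$ that lie inside $\Delta_s$. There are at most $h^{-(q-1)}$ such cubes. On any grid cube, each mass $\mu(a)$, including $\mu(0)$, varies by at most $(q-1)h$. Hence $\mathcal Q(s,h)$ covers $\Delta_{qs}$, and by \eqref{eq:boundary} it leaves uncovered a set of volume at most $q^3s$.

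We write $\langle\psi\rangle_Q$ for the average of $\psi$ over a cube $Q$. The following Poincar\'e inequality has no dependence on the number of functions.

\begin{lemma}\label{lem:poincare}
Let $Q\in\mathcal Q(s,h)$, and let $(\psi_i)$ be a finite family of polynomials. Suppose that $w$ is continuous and $|\partial_{0,a}\psi_i|\le w$ on $Q$ for all $i$ and $a$. Then
\[
\int_Q\max_i|\psi_i-\langle\psi_i\rangle_Q|\,d\gamma\le qh\int_Qw\,d\gamma.
\]
\end{lemma}

\begin{proof}
Let $\mu,\mu'$ be independent uniform points of $Q$. Move from $\mu$ to $\mu'$ one coordinate at a time. The $a$th step lies in a chord of $Q$ parallel to the $a$th axis, and it changes every $\psi_i$ by at most the integral of $w$ over that chord. The other coordinates of the chord are uniformly distributed, so this integral has mean $h\langle w\rangle_Q$. Therefore $\max_i|\psi_i(\mu)-\psi_i(\mu')|$ has mean at most $qh\langle w\rangle_Q$. Jensen's inequality in $\mu'$ finishes the proof.
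\end{proof}

\begin{lemma}\label{lem:gradient}
If $\alpha(\mu)>0$, then $|\partial_{u,v}I_k(f;\mu)|\le I(f;\mu)/\alpha(\mu)$ for all $k,u,v$.
\end{lemma}

\begin{proof}
Let $F$ be the indicator that $k$ is pivotal for $f$. It does not depend on $x_k$. Fix $j\ne k$ and all ballots other than $x_j,x_k$. If $j$ is pivotal for $F$, then the resulting function $(x_j,x_k)\mapsto f(x)$ depends on $x_j$. So there is a value of $x_k$ that makes $j$ pivotal for $f$, and this value has probability at least $\alpha(\mu)$. Thus $\alpha(\mu)I_j(F;\mu)\le I_j(f;\mu)$. Sum over $j$ and apply \eqref{eq:russo2}.
\end{proof}

For Theorem \ref{thm:GS}, we must allow the total influence to be large near the boundary of the simplex. So, for $0<s\le1/2$, define
\[
\phi_k^s=\int_{\Delta_s}I_k(f;\mu)\,d\gamma\le\phi_k,\qquad\Phi^s=\sum_k\phi_k^s\le\Phi.
\]
The \emph{committee} at scale $s$ is
\[
J=\{k\mid\phi_k^s>s^{2q}\},\qquad\text{so that}\qquad|J|\le\Phi^ss^{-2q}.
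\]
Let $\lambda(\mu)=\max_{k\notin J}I_k(f;\mu)$, with $\lambda=0$ if $J=V$.

\begin{proposition}\label{prop:weak}
We have $\gamma(\{\lambda>\sqrt s\})\le C(1+\Phi^s)\sqrt s$.
\end{proposition}

\begin{proof}
Assume $J\ne V$, and take $h=s^2$. For $Q\in\mathcal Q(s,h)$, Lemma \ref{lem:gradient} allows us to apply Lemma \ref{lem:poincare} to the influences of the voters outside $J$, with $w=I(f;\cdot)/s$. This gives
\[
\int_Q\lambda\,d\gamma\le\max_{k\notin J}\int_QI_k(f;\mu)\,d\gamma+qs\int_QI(f;\mu)\,d\gamma.
\]
The first term on the right is at most $s^{2q}$, and there are at most $s^{-2(q-1)}$ cubes. Using $\lambda\le1$ on the uncovered set, we obtain
\[
\int\lambda\,d\gamma\le s^2+qs\Phi^s+q^3s.
\]
The proposition follows from Markov's inequality.
\end{proof}

\subsection{The Committee and the Measure Determine the Outcome}

The next lemma combines Friedgut's argument \cite{Friedgut} with the binary encoding of Bourgain, Kahn, Kalai, Katznelson, and Linial \cite{BKKKL}. Its constant does not depend on $\alpha(\mu)$.

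\begin{lemma}\label{lem:friedgut}
Let $F\colon A^n\to\{0,1\}$, $T\subseteq V$, and $0<\delta<1$. If $I_k(F;\mu)\le\delta$ for every $k\notin T$, then
\[
\EE_\mu[\Var_\mu(F\mid x_T)]\le\frac{C\,I(F;\mu)}{\log(1/\delta)}.
\]
\end{lemma}

\begin{proof}
By continuity in $\mu$ and $\delta$, we may assume that all masses of $\mu$ are multiples of $2^{-r}$. Generate $x_k$ as a nondecreasing function of a uniform $r$-bit integer. Then $F$ becomes a function of $nr$ unbiased bits.

Let $\beta_{k,i}$ be the probability that flipping the $i$th most significant bit of voter $k$ changes $F$. This requires $k$ to be pivotal. It also requires $x_k$ to be nonconstant on the block of integers specified by the first $i-1$ bits, which holds for at most $q-1$ of the $2^{i-1}$ blocks. The two conditions are independent, so
\[
\beta_{k,i}\le I_k(F;\mu)\min\{1,(q-1)2^{1-i}\}.
\]
Thus $\sum_{k,i}\beta_{k,i}\le2qI(F;\mu)$, and $\beta_{k,i}\le\delta$ when $k\notin T$.

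The quantity to be bounded is the sum of $\widehat F(S)^2$ over the sets $S$ that contain a bit of some voter outside $T$. Choose $d$ so that $3^d=\delta^{-1/4}$. Since $\sum_S|S|\widehat F(S)^2=\frac14\sum_{k,i}\beta_{k,i}$, the sets with $|S|>d$ contribute at most $qI(F;\mu)/d$.

The function $\sum_{S\ni(k,i)}\widehat F(S)\chi_S$ has absolute value $1/2$ with probability $\beta_{k,i}$ and is otherwise zero. By Theorem \ref{thm:hyper}, the sets with $|S|\le d$ contribute at most
\[
3^d\sum_{k\notin T}\sum_i\tfrac14\beta_{k,i}^{3/2}\le q\,\delta^{1/4}I(F;\mu).
\]
Both $1/d$ and $\delta^{1/4}$ are $O(1/\log(1/\delta))$.
\end{proof}

For $y\in A^J$, let $G_{b,y}(\mu)$ be the probability that $f=b$ when $x_J=y$ and the other ballots are independent with law $\mu$.

\begin{proposition}\label{prop:committee}
We have
\[
\sum_{b\in B}\EE\big|f_b(x)-G_{b,x_J}(\mu)\big|\le\frac{C(1+\Phi^s)}{\log(1/s)}.
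\]
\end{proposition}

\begin{proof}
Since $f_b$ takes values in $\{0,1\}$,
\[
\EE_\mu|f_b(x)-G_{b,x_J}(\mu)|=2\EE_\mu[\Var_\mu(f_b\mid x_J)].
\]
Also, $I_k(f_b;\mu)\le I_k(f;\mu)$. If $\mu\in\Delta_s$ and $\lambda(\mu)\le\sqrt s$, Lemma \ref{lem:friedgut} bounds the displayed quantity by $CI(f;\mu)/\log(1/s)$. These measures contribute at most $C\Phi^s/\log(1/s)$. All other measures have total volume at most $C(1+\Phi^s)\sqrt s$, by \eqref{eq:boundary} and Proposition \ref{prop:weak}.
\end{proof}

\subsection{A Bounded Poll Replaces the Measure}

\begin{proposition}\label{prop:poll}
For $0<s\le1/2$, there are a nonempty set $K\subseteq V$ and a function $g_0\colon A^K\to B$ such that
\[
|K|\le C(1+\Phi^s)^2s^{-4q-5},\qquad\PP[f(x)\ne g_0(x_K)]\le\frac{C(1+\Phi^s)}{\log(1/s)}.
\]
\end{proposition}

\begin{proof}
Take $h=s/(q(1+|J|))$, and write $\mu^J(y)=\prod_{j\in J}\mu(y_j)$. If $\mu,\mu'$ belong to the same $Q\in\mathcal Q(s,h)$, then
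\begin{equation}\label{eq:ratio}
\mu^J(y)/(\mu')^J(y)\le(1+qh/s)^{|J|}\le e.
\end{equation}
By \eqref{eq:russo2}, the partial derivatives of $G_{b,y}$ are bounded in absolute value by
\[
w_y(\mu)=\sum_{k\notin J}\PP_\mu[k\text{ is pivotal for }f\mid x_J=y].
\]
Lemma \ref{lem:poincare} and \eqref{eq:ratio} give
\[
\int_Q\mu^J(y)\,|G_{b,y}-\langle G_{b,y}\rangle_Q|\,d\gamma\le eqh\int_Q\mu^J(y)\,w_y\,d\gamma.
\]
Since $\sum_y\mu^J(y)w_y(\mu)\le I(f;\mu)$, the sum of the right side over $y$ and $Q$ is at most $es\Phi^s$.

Let $g_1(Q,y)$ be an outcome $b$ that maximizes $\langle G_{b,y}\rangle_Q$, and let $Q(\mu)$ be the grid cube containing $\mu$. If $f(x)=b\ne g_1(Q,x_J)$, then $\langle G_{b,x_J}\rangle_Q\le1/2$, and hence $|f_b(x)-\langle G_{b,x_J}\rangle_Q|\ge1/2$. Define $g_1$ arbitrarily on cubes outside $\mathcal Q(s,h)$. By the triangle inequality and Proposition \ref{prop:committee},
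\begin{equation}\label{eq:g1}
\PP[f(x)\ne g_1(Q(\mu),x_J)]\le\frac{C(1+\Phi^s)}{\log(1/s)}.
\end{equation}

It remains to estimate $Q(\mu)$. Put $N=\lceil h^{-2}s^{-3}\rceil$, so that
\[
|J|+N\le C(1+\Phi^s)^2s^{-4q-5}.
\]
If $n\le|J|+N$, take $K=V$ and $g_0=f$. Otherwise, let $K$ consist of $J$ and any $N$ other voters, and let $\widehat\mu$ be the empirical distribution of those $N$ ballots.

For each $a$, Chebyshev's inequality gives $\PP[|\widehat\mu(a)-\mu(a)|\ge hs]\le s$. The probability that $\mu(a)$ lies within $hs$ of a multiple of $h$ is at most $6qs$. Hence $\PP[Q(\widehat\mu)\ne Q(\mu)]\le Cs$, with any convention on the boundaries of cubes. By \eqref{eq:g1}, the function $g_0(x_K)=g_1(Q(\widehat\mu),x_J)$ has the required error.
\end{proof}

\subsection{Random Minors Preserve the Distribution}\label{sec:minor}

Fix $K\subseteq V$, and choose a probability vector $p$ uniformly from $\Delta[K\sqcup A]$. Given $p$, choose the values $\pi(i)$ for $i\notin K$ independently with law $p$. We call $f_\pi$ the \emph{random minor} on $K$. Its basic property comes from the conjugacy of Dirichlet distributions, or equivalently from P\'olya's urn \cite{BM}.

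\begin{lemma}\label{lem:minor}
For every $g_0\colon A^K\to B$,
\[
\EE_\pi\,\PP[f(x)\ne f_\pi(x_K)]\le2\,\PP[f(x)\ne g_0(x_K)].
\]
\end{lemma}

\begin{proof}
Fix $z\in A^K$, and let $n_a$ be the number of its entries equal to $a$. Given $p$, the entries of $z\circ\pi$ outside $K$ are independent with law
\begin{equation}\label{eq:muz}
\mu_z(a)=p_a+\sum_{j\in K:\,z_j=a}p_j.
\end{equation}
Represent $p$ as a normalized vector of independent exponential variables. This shows that $\mu_z$ has the Dirichlet law whose density with respect to $\gamma$ is proportional to $\prod_a\mu(a)^{n_a}$. By Bayes' rule, this is also the law of $\mu$ given $x_K=z$.

Thus, if $\pi$ is independent of $x$, the profile $x'=x_K\circ\pi$ has the same law as $x$. Moreover, $x'_K=x_K$ and $f(x')=f_\pi(x_K)$. Each of $f(x)$ and $f(x')$ differs from $g_0(x_K)$ with probability $\PP[f(x)\ne g_0(x_K)]$, and the union bound completes the proof.
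\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:junta}]
Choose $s$ with $\log(1/s)=C_1(1+\Phi)/\varepsilon$, where $C_1$ is sufficiently large. Proposition \ref{prop:poll} gives a set $K$ of size at most $e^{C(1+\Phi)/\varepsilon}$ and a function $g_0$ with error at most $\varepsilon/2$. By Lemma \ref{lem:minor}, some minor on $K$ has error at most $\varepsilon$. If $f$ is locally monotone, then $\Phi\le C$ by Lemma \ref{lem:power}.
\end{proof}

\section{Proofs of Theorems \ref{thm:threshold} and \ref{thm:GS}}

\subsection{Sharp Thresholds Are Equivalent to Small Power}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We start with the lower bound in \eqref{eq:U}. Fix $\mu$, and let $b$ be a most likely outcome. If $k$ is pivotal, then some value of $x_k$ produces an outcome other than $b$. Therefore
\[
\alpha(\mu)I_k(f;\mu)\le1-\PP_\mu[f=b].
\]
By \eqref{eq:boundary}, $\phi_k\le q^2s+U(f)/s$ for every $s>0$. Optimizing over $s$ gives $\tau\le2q\sqrt{U(f)}$.

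For the upper bounds, take $s=\tau^{1/(2q)}$. We may assume that $s\le1/2$, since otherwise both bounds hold for a large enough $C$. The committee $J$ is now empty, and $\Phi^s\le C$. Proposition \ref{prop:committee} gives
\[
U(f)\le\int\sum_b\PP_\mu[f=b]\big(1-\PP_\mu[f=b]\big)\,d\gamma\le\frac{C}{\log(1/s)}.
\]
This proves \eqref{eq:U}.

Now let $f\colon A^n\to A$ be monotone, and put $P(\mu)=\PP_\mu[f=a]$. If $k$ is pivotal for $f_a$ at $x$, then $f_a(x^{k\to a})=1$ and $f_a(x^{k\to u})=0$ for some $u\neq a$. By \eqref{eq:russo}, each $\partial_{u,a}P$ is nonnegative, and
\[
I(f_a;\mu)\le\sum_{u\ne a}\partial_{u,a}P(\mu).
\]
When $\lambda(\mu)\le\sqrt s$, Lemma \ref{lem:friedgut} with $T=\varnothing$ therefore yields
\begin{equation}\label{eq:derivative}
\sum_{u\ne a}\partial_{u,a}P\ge c\,P(1-P)\log(1/s).
\end{equation}

Let $\widetilde P$ be $P$ truncated to $[\varepsilon/2,1-\varepsilon/2]$, and put $\psi=\log(\widetilde P/(1-\widetilde P))$. The function $\psi$ is Lipschitz, and its values lie in an interval of length $2\log(2/\varepsilon)$. The sum $\sum_{u\ne a}\partial_{u,a}\psi$ is nonnegative almost everywhere. By \eqref{eq:derivative}, it is at least $c\log(1/s)$ on
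\[
\mathcal D=\{\varepsilon\le P\le1-\varepsilon\}\cap\{\lambda\le\sqrt s\}.
\]
Lemma \ref{lem:integrate} gives $\gamma(\mathcal D)\le C\log(2/\varepsilon)/\log(1/s)$. Adding the bound of Proposition \ref{prop:weak} proves \eqref{eq:volume}.
\end{proof}

\subsection{Few Manipulators Force Bounded Power}

In this subsection and the next, $A$ is the set of rankings of $B$, and $M=M(f)$.

\begin{lemma}\label{lem:manippower}
For $0<s\le1/2$, we have $\Phi^s\le C(1+M/s)$.
\end{lemma}

\begin{proof}
Let $r_u(b)$ be the number of outcomes that the ranking $u$ prefers to $b$. For $u\ne v$,
\begin{align*}
\II[f(x^{k\to u})\ne f(x^{k\to v})]\le{}&r_u(f(x^{k\to v}))-r_u(f(x^{k\to u}))\\
&+|B|\,\II[k\text{ can manipulate at }x^{k\to u}].
\end{align*}
Indeed, if $k$ can manipulate at $x^{k\to u}$, the right side is at least $1$. If not, any change of outcome increases $r_u$ by at least $1$.

The last indicator has expectation at most $\PP_\mu[k\text{ can manipulate at }x]/\mu(u)$. Sum over $k,u,v$ and use \eqref{eq:russo}. For $\mu\in\Delta_s$, this gives
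\[
I(f;\mu)\le\sum_{u\ne v}\partial_{u,v}\EE_\mu[r_u(f)]+\frac{q^2|B|}{s}\sum_k\PP_\mu[k\text{ can manipulate at }x].
\]
Integrate over the convex set $\Delta_s$ and apply Lemma \ref{lem:integrate}.
\end{proof}

\subsection{Random Minors Are Usually Strategyproof}

\begin{proposition}\label{prop:SP}
Let $K\subseteq V$ have size $N\ge1$, and put $L=N+q$ and $\eta=1/(4qL)$. The random minor on $K$ fails to be strategyproof with probability at most
\[
\tfrac14+Nq^{N+1}\eta^{-L}M.
\]
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:minor}. Let $\mathcal G$ be the event that $p_a\ge\eta$ for all $a\in A$. Each $p_a$ has density at most $L-1$, so $\mathcal G$ fails with probability at most $1/4$.

Fix $z\in A^K$, $j\in K$, and $v\in A$, and put $u=z_j$. It suffices to show that, with probability at most $\eta^{-L}M$, the event $\mathcal G$ holds and $j$ gains under $f_\pi$ by reporting $v$ at $z$.

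Give each voter $i$ an independent uniform time $t_i\in[0,1]$. Starting from $z\circ\pi$, let every voter with $\pi(i)=j$ switch from $u$ to $v$ at time $t_i$. The final profile is $z^{j\to v}\circ\pi$. If $u$ prefers the final outcome to the initial one, then some single switch improves the outcome according to $u$. The voter $k$ who makes that switch can manipulate at the profile just before time $t_k$.

Fix $k\in V$, and put $K'=K\cup\{k\}$. Let $E_k$ be the set of assignments to $V\setminus K'$ that can be completed to a profile at which $k$ can manipulate. Given $p$ and $t_k$, the ballots outside $K'$ just before time $t_k$ are independent with law
\[
\nu=\mu_z+t_kp_j(\delta_v-\delta_u),
\]
where $\mu_z$ is defined in \eqref{eq:muz}. On $\mathcal G$ we have $\nu(a)\ge p_a\ge\eta$ for every $a$. Each completion on $K'$ then has probability at least $\eta^{N+1}$, so
\begin{equation}\label{eq:Ek}
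\PP_\nu[E_k]\le\eta^{-(N+1)}\,\PP_\nu[k\text{ can manipulate at }x].
\end{equation}

Now condition on $t_k$ and $(p_i)_{i\in K}$, and let $\theta=1-\sum_{i\in K}p_i$. Then $(p_a)_{a\in A}=\theta\xi$ with $\xi\sim\gamma$, and $\nu$ is a fixed translate of $\theta\xi$. Its conditional density with respect to $\gamma$ is therefore at most $\theta^{-(q-1)}$. Since $\theta\ge\eta$ on $\mathcal G$, inequality \eqref{eq:Ek} gives
\[
\EE_{p,t_k}\big[\II[\mathcal G]\,\PP_\nu[E_k]\big]\le\eta^{-(N+q)}\,\PP[k\text{ can manipulate at }x].
\]
Summing over $k$ gives $\eta^{-L}M$, as needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GS}]
Take $s=e^{-C_1/\varepsilon}$, where $C_1$ is sufficiently large. If $M>s$, there is nothing to prove. Otherwise, Lemma \ref{lem:manippower} gives $\Phi^s\le C$, with a constant independent of $C_1$. By Proposition \ref{prop:poll} and Lemma \ref{lem:minor}, there is a nonempty set $K$ of size $N\le e^{C/\varepsilon}$ such that
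\[
\EE_\pi\,\PP[f(x)\ne f_\pi(x_K)]\le\varepsilon/2.
\]
If $f_\pi$ is strategyproof, then so is $x\mapsto f_\pi(x_K)$, and its distance from $f$ is at least $\varepsilon$. Hence $f_\pi$ is strategyproof with probability at most $1/2$. Proposition \ref{prop:SP} now gives
\[
M\ge\frac{(4q(N+q))^{-(N+q)}}{4Nq^{N+1}}\ge\exp\big(-e^{C/\varepsilon}\big).
\]
Finally, the probability that some voter can manipulate is at least $M/n$.
\end{proof}

\subsection{Tightness}

Let $f$ be the function from the second assertion of Theorem \ref{thm:LL}. It has $U(f)\ge c/\log n$. By symmetry and Lemma \ref{lem:power}, it also has $\tau\le C/n$. Thus the rate $1/\log(2/\tau)$ cannot be improved in \eqref{eq:U} or in \eqref{eq:volume}.

The same function shows that Theorem \ref{thm:junta} is tight. Fix $a$ and $\mu$, and let $f_a=\sum_SF_S$ be the Efron--Stein decomposition \cite[Chapter 8]{OD}. The norms $\|F_S\|_2$ are constant on the orbits of the symmetry group. A uniform element of that group maps a given nonempty set into $K$ with probability at most $|K|/n$. Hence
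\[
\Var_\mu\big(\EE_\mu[f_a\mid x_K]\big)=\sum_{\varnothing\ne S\subseteq K}\|F_S\|_2^2\le\frac{|K|}{n}\Var_\mu(f_a).
\]
If $|K|\le n/2$, it follows that every $g\colon A^K\to A$ satisfies
\[
\PP_\mu[f(x)\ne g(x_K)]\ge\EE_\mu\big[(f_a(x)-g_a(x_K))^2\big]\ge\tfrac12\Var_\mu(f_a).
\]
Integrating over the undecided set gives $\PP[f(x)\ne g(x_K)]\ge c/\log n$. For every small $\varepsilon$, we can choose an admissible $n$ with $\log n=\Theta(1/\varepsilon)$ and $c/\log n>\varepsilon$. So $e^{\Omega(1/\varepsilon)}$ coordinates are necessary, even if the approximation is not required to be a minor.

For Theorem \ref{thm:GS}, consider plurality with a fixed tie-breaking order. As $n\to\infty$, its winner is, with probability tending to one, the candidate with the largest first-place mass under $\mu$. It therefore stays a constant distance from every function of one voter and from every two-valued function. A voter can manipulate only if two candidates have first-place counts that differ by at most two. The vector of vote counts is uniform among the $\Theta(n^{q-1})$ compositions of $n$ into $q$ parts, and only $O(n^{q-2})$ of them satisfy this condition. Thus some voter can manipulate with probability $O(1/n)$, and $M=O(1)$.

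Finally, the restriction to three candidates in our third example of local monotonicity is necessary. Given four distinct candidates $a,b,a',b'$, elect $a$ if an even number of voters prefer $a'$ to $b'$, and elect $b$ otherwise. This rule is symmetric, and raising the winner on a ballot never changes the outcome. Nevertheless, at every interior measure, each of $a$ and $b$ wins with probability tending to $1/2$.

\end{document}
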